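\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{qstn}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Xcal}{\mathcal{X}}
\DeclareMathOperator{\ord}{ord}

\title{The classification of very unbalanced geproci sets\\ in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite set $Z\subseteq\P^3$ is $(a,b)$-geproci if its general projection to a plane is cut out by curves of degrees $a\leq b$. Kettinger used a cone built from the Frobenius map to show that the set of $\F_q$-points of $\P^3$ is $(q+1,q^2+1)$-geproci and has many geproci subsets.

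We prove a converse over any algebraically closed field. If $b\geq\max(3a,\,a^{3/2}+a)$, then every irreducible component of an $(a,b)$-geproci set is either coplanar or a two-weight set of $\F_q$-points lying on Kettinger's cone. The threshold is asymptotically sharp. For $a\geq5$ it follows that a geproci set lying on no curve of degree $a$ has $b\leq(a-1)^2+1$, with equality only for the set of all $\F_q$-points. The proof rests on a duality theorem that holds whenever $b\geq 3a$.
\end{abstract}

\section{Introduction}

There are now many constructions of geproci sets, but few results saying that a given construction is the only possible one; see the survey \cite{Fa}. In this paper we prove such a result for the finite field construction of \cite{Ke}. We work over an algebraically closed field $K$ of arbitrary characteristic and write $\P^3=\P(V)$ with $V=K^4$.

\begin{defn}
Let $a\leq b$. A set $Z\subseteq\P^3$ of $ab$ distinct points is \textbf{$(a,b)$-geproci} if its projection $\overline Z$ from a general point $P$ is the intersection of a plane curve of degree $a$ with one of degree $b$. We write $\{a,b\}$-geproci when the degrees are not ordered.
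\end{defn}

Planar complete intersections and grids are geproci. The first other examples came from root systems \cite{CM}, and infinite families on skew lines were found in \cite{POL1} and explained in \cite{POL2}. It is asked in \cite{POL1} whether $b$ is bounded in terms of $a$ for nontrivial complex geproci sets not contained in $a$ skew lines.

Positive characteristic gives two more kinds of examples with $b$ much larger than $a$. The Artin--Schreier configurations of \cite{POL3} lie on $a$ concurrent lines. Kettinger's examples \cite{Ke} need not lie on any curve of degree $a$. They are subsets of the set $\P^3_{\F_q}$ of $\F_q$-rational points, and they depend on the \textbf{Frobenius cone}
\[
\det\big(P,\,P^{(q)},\,x,\,x^{(q)}\big)=0,
\]
where $x^{(q)}$ is obtained by raising the coordinates of $x$ to the $q$th power. This cone has degree $q+1$ and vertex $P$, and it contains $\P^3_{\F_q}$. Kettinger shows that $\P^3_{\F_q}$ is $(q+1,q^2+1)$-geproci, and that the complement of a maximal partial spread of deficiency $b$ is $\{q+1,b\}$-geproci. These sets all satisfy the following condition.

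\begin{defn}
A \textbf{Frobenius set} with parameters $(q,b)$ is a set of $b(q+1)$ points which, in suitable coordinates, is contained in $\P^3_{\F_q}$ and meets every $\F_q$-rational plane in $b$ or $b+q$ points.
\end{defn}

In the language of \cite{CK}, these are two-weight sets. To compare an arbitrary geproci set with them, we first split it into pieces. If $a<b$, the curve $C_P$ of degree $a$ through $\overline Z$ is unique. It is reduced, and it is smooth at the points of $\overline Z$.

\begin{defn}
Let $Z$ be $(a,b)$-geproci with $a<b$. The irreducible components of $C_P$, for general $P$, partition $Z$ into subsets which we call the \textbf{components} of $Z$. We call $Z$ \textbf{irreducible} if it has only one component.
\end{defn}

A component of $C_P$ of degree $a'$ gives an irreducible $(a',b)$-geproci subset of $Z$. Our main result is the following.

\begin{thm}\label{main}
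Let $Z$ be an $(a,b)$-geproci set with $b\geq 3a$ and $b\geq a^{3/2}+a$. Then every component of $Z$ is either coplanar or a Frobenius set with parameters $(q,b)$, for some power $q$ of the characteristic. In the second case, its cone of least degree with general vertex is the Frobenius cone.

Conversely, every Frobenius set with parameters $(q,b)$ is $\{q+1,b\}$-geproci.
\end{thm}

The coordinates of $Z$ are not assumed to be algebraic, and $Z$ is not assumed to contain any collinear or coplanar subsets. The finite field is recovered from the geproci property alone. As a consequence we obtain a sharp bound of the kind asked for in \cite{POL1}, valid in all characteristics.

\begin{cor}\label{extremal}
Let $a\geq5$, and let $Z$ be an $(a,b)$-geproci set lying on no curve of degree $a$. Then $b\leq(a-1)^2+1$. Equality holds if and only if $Z$ is projectively equivalent to $\P^3_{\F_q}$ with $q=a-1$.
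\end{cor}

Example \ref{sharp} shows that Theorem \ref{main} fails for a sequence of types with $b/a^{3/2}\to1$. We do not classify geproci sets below the threshold, but Section 2 gives a structure theorem in the larger range $b\geq3a$. Section 3 deduces Theorem \ref{main} from it.

\section{The Geproci Property on the Klein Quadric}

Let $\G\subseteq\P^5$ be the Klein quadric of lines in $\P^3$. The lines through a point $z$ form a plane $\alpha_z\subseteq\G$, and the lines in a plane $H$ form a plane $\beta_H\subseteq\G$. The target of the projection from $P$ is $\alpha_P$, and $z$ projects to $\bar z=\alpha_P\cap\alpha_z$.

\begin{defn}
A \textbf{complex} of degree $d$ is a nonzero section $F$ of $\Ocal_\G(d)$. Its cone at $P$ is the form $F_P(x)=F(P\wedge x)$.
\end{defn}

\begin{thm}\label{duality}
Let $Z$ be an irreducible non-coplanar $(a,b)$-geproci set with $b\geq3a$, and put $n=a+b-1$. There are complexes $F$ and $G$ of degrees $a$ and $b$, and a set $Z^*$ of $ab$ planes, such that the scheme $F=G=0$ in $\G$ is the reduced union
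\[
\bigcup_{z\in Z}\alpha_z\ \cup\bigcup_{H\in Z^*}\beta_H .
\]
Furthermore:
\begin{enumerate}
\item each plane of $Z^*$ contains exactly $n$ points of $Z$, and each point of $Z$ is on exactly $n$ planes of $Z^*$;
\item a line that contains exactly $m\geq1$ points of $Z$ and lies in a plane of $Z^*$ lies in exactly $m$ planes of $Z^*$;
\item $Z^*$ is an $(a,b)$-geproci set in the dual space.
\end{enumerate}
\end{thm}

We call the planes of $Z^*$ \textbf{rich}. Until the theorem is proved, we assume that $Z$ satisfies its hypotheses. In particular $a\geq2$.

\subsection{The Cone of Degree $a$}

\begin{lemma}\label{complex}
There is a complex $F$ of degree $a$ vanishing on $\alpha_z$ for every $z\in Z$.
\end{lemma}
\begin{proof}
Work in an affine chart containing $Z$, and describe a line through $P$ by its direction $\xi$. Let $\Phi(\xi;P)$ be an equation of $C_P$ whose coefficients are coprime polynomials in $P$. Thus $\Phi(z-P;P)=0$ identically for $z\in Z$. Write
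\[
\Phi(\xi;P+t\xi)=\sum_{j\geq0}t^j\,\Phi_j(\xi;P).
\]
Replacing $P$ by $P+t(z-P)$ in the identity shows that $\Phi_j(z-P;P)=0$ for all $j$. If $1\leq j\leq a$, then $\Phi_j$ has degree $a+j<b$ in $\xi$. It is therefore divisible by $\Phi$ over $K(P)$, and hence over $K[P]$ by Gauss's lemma. Its degree in $P$ is less than that of $\Phi$, so $\Phi_j=0$.

Choose the origin so that $\Phi(\xi;0)\neq0$, and let $\Psi$ be the part of $\Phi$ of degree at most $a$ in $P$. The operator $\Phi\mapsto\Phi_j$ is homogeneous of degree $-j$ in $P$. Hence $\Psi_j=0$ for all $j\geq1$; that is, $\Psi(\xi;P+t\xi)=\Psi(\xi;P)$. It follows that
\[
\Psi(x-P;P)=\Psi(x-P;x)
\]
has degree at most $a$ in each of $x$ and $P$. For $x=z\in Z$ it agrees with $\Phi(z-P;P)=0$ up to terms of degree greater than $a$, so it vanishes. Its homogenization of bidegree $(a,a)$ is $\Psi(P_0x-x_0P;P/P_0)$. This depends only on $P\wedge x$, and so defines the required complex.
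\end{proof}

Let $X=\{F=0\}\subseteq\G$. For general $P$ we have $X\cap\alpha_P=C_P$. Hence $X$ is an integral threefold, and it is smooth at a general point of each $\alpha_z$ with $z\in Z$.

\begin{lemma}\label{finite}
There are only finitely many points $x$ with $\alpha_x\subseteq X$. Consequently, at most $a$ points of $Z$ are collinear, and any coplanar subset of $Z$ imposes independent conditions on forms of degree $2a-2$.
\end{lemma}
\begin{proof}
The points in question are the common zeros of the forms $F_P$. Suppose they include an irreducible curve $Y$. Then $X$ is the set of lines meeting $Y$, so $Z\subseteq Y$. Thus $Y$ is not planar, and its secant lines fill $\P^3$.

For general $P$, let $\Gamma_P$ be a cone of degree $b$ giving the second equation of $\overline Z$. It cuts out the reduced scheme $Z$ on $Y$. All the restrictions $\Gamma_P|_Y$ are therefore proportional to one section $g$ of $\Ocal_Y(b)$. Take $P=y_1+ty_2$, where $y_1,y_2$ represent general points of $Y$ and $t$ is general. Since $\Gamma_P$ has vertex $P$, we get $g(y_1)=(-t)^bg(y_2)$. This cannot hold for general $t$.

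So $Z$ is contained in a finite set cut out by forms of degree $a$. This bounds the number of collinear points. It also puts each coplanar subset inside a planar complete intersection of type $(a,a)$, which imposes independent conditions in degree $2a-2$.
\end{proof}

\subsection{The Cone of Degree $b$}

Let $\Xcal=\{(P,\ell):P\in\ell\in X\}$, with projections $\pi:\Xcal\to\P^3$ and $\rho:\Xcal\to X$. The map $\rho$ is a $\P^1$-bundle.

\begin{lemma}\label{onecomponent}
Let $S\subseteq\P^3$ be an irreducible surface. Exactly one component of the divisor $\pi^{-1}(S)$ dominates $X$, and it has multiplicity one.
\end{lemma}
\begin{proof}
Every line meets $S$, so some component $R$ dominates $X$. Let $A(R)$ be the set of $z\in Z$ such that $(z,\ell)$ is the only point of $R$ over a general $\ell\in\alpha_z$. First we will show that $|A(R)|\leq a^2$.

Take $P$ general. Let $B$ be the normalization of a curve in $R$ mapping onto $C_P$, say with degree $d$, and let $x:B\to S$ be the map induced by $\pi$. Since $P\notin S$, we have $\deg x^*\Ocal(1)=da$. If $z\in A(R)$, then $x$ sends every point over $\bar z$ to $z$. The line $Pz$ is not in the tangent cone of $S$ at $z$, so its ideal and the maximal ideal of $z$ have the same integral closure in $\Ocal_{S,z}$. Hence the scheme $x^{-1}(z)$ is the whole fiber over the smooth point $\bar z$, and has degree $d$. By Lemma \ref{finite}, some form $F_{P'}$ does not vanish on $x(B)$. It has $da^2$ zeros on $B$, so $d\,|A(R)|\leq da^2$.

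Call $z\in Z$ exceptional if it lies on the general tangent plane of $S$ but $S$ is not a cone with vertex $z$. The exceptional points are collinear: three non-collinear ones would force $S$ to be the plane they span. So there are at most $a$ of them.

Now let $R_1$ and $R_2$ be dominating components, possibly equal. Since $ab>2a^2+a$, there is a non-exceptional $z\in Z$ outside $A(R_1)\cup A(R_2)$. Then $S$ is not a cone with vertex $z$. Each $R_i$ meets the irreducible surface
\[
\Sigma=\{(Q,Qz):Q\in S,\ Q\neq z\}
\]
in a set dominating $\alpha_z$, and so contains $\Sigma$. At a general point of $\Sigma$, the line $Qz$ is transverse to $S$ at $Q$ and is a smooth point of $X$. There the scheme $\pi^{-1}(S)$ is \'etale over $X$, hence smooth. Thus $R_1=R_2$, and the multiplicity is one.
\end{proof}

\begin{prop}\label{rational}
There are a rational section $G$ of $\Ocal_X(b)$ and a finite set $\Hcal$ of planes such that, away from $\bigcup_{H\in\Hcal}\beta_H$, the section $G$ is regular and its zero scheme is the reduced union of the $\alpha_z$, $z\in Z$.
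\end{prop}
\begin{proof}
The second equation of $\overline Z$ gives a section $\Gamma$ of $\rho^*\Ocal(b)\otimes\pi^*\Ocal(c)$ on $\Xcal$, for some $c$. Over the complement of some surface $S_0\subseteq\P^3$, its zero scheme is the reduced union of the $\rho^{-1}(\alpha_z)$.

By Lemma \ref{onecomponent}, we can divide $\Gamma$ by powers of the equations of the components of $S_0$ so that it has no zero or pole along any divisor dominating $X$. It then has no zeros or poles on the generic fiber of $\rho$. Hence the new value of $c$ is $0$, and $\Gamma=\rho^*G$ for a rational section $G$ of $\Ocal_X(b)$.

By flatness of $\rho$, the section $G$ has the stated properties at every line not contained in $S_0$. Let $\Hcal$ be the set of planes in $S_0$. The lines in the other components of $S_0$ form a set of dimension at most one. Since $X$ is a Cohen--Macaulay threefold, $G$ extends across that set, and its zero scheme gains no isolated or embedded components there.
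\end{proof}

\subsection{Counting Degenerate Projections}

To understand $G$ along the planes $\beta_H$, we move the center of projection along a general line $\Lambda$. Choose coordinates with $\Lambda=\{x_0=x_1=0\}$, and put $P_\tau=(0,0,\tau,1)$. We take $P_\infty$ to be a general point of $\Lambda$, and $x_0=0$ to be a general plane through $\Lambda$.

Projection from $P_\tau$ is given by $(x_0,x_1,y)$ with $y=x_2-\tau x_3$. We use affine coordinates $(1,u,y)$. A point $z=(1,u_z,v_z,w_z)$ of $Z$ projects to
\[
\bar z=(u_z,y_z),\qquad y_z=v_z-\tau w_z,
\]
and the $u_z$ are distinct. Evaluating $F$ and $G$ at $P_\tau\wedge(x_0,x_1,y,0)$ gives forms $f$ and $g$ of degrees $a$ and $b$ over $K(\tau)$, with $g$ defined modulo $f$. The form $f$ has coefficients in $K[\tau]$, and its coefficient of $y^a$ is the nonzero constant $F(\Lambda)$. We may therefore take $f$ monic in $y$, and $\deg_y g<a$.

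Write $f_\infty=f(0,1,y)$ and $g_\infty=g(0,1,y)$. We will compare the following nonzero elements of $K(\tau)$:
\[
J_z=\frac{\partial(f,g)}{\partial(u,y)}(\bar z),\qquad
\Delta=\det\big(g_\infty \text{ acting on } K(\tau)[y]/(f_\infty)\big).
\]
If $\tau_0\in K$ and $P_{\tau_0}$ is on no plane of $\Hcal$, then $f$ and $g$ specialize to a transverse complete intersection. So $J_z$ and $\Delta$ are units at $\tau_0$. The same specialization holds at $\tau=\infty$ in the coordinates $(\tau x_0,\tau x_1,y)$. By homogeneity, $J_z$ has a pole of order $1+(a+b-2)=n$ at infinity, and $\Delta$ has a pole of order $ab$. Therefore
\begin{equation}\label{sums}
\sum_{\tau_0\in K}\ord_{\tau_0}J_z=n\quad(z\in Z),\qquad\qquad
\sum_{\tau_0\in K}\ord_{\tau_0}\Delta=ab.
\end{equation}

Let $\lambda$ denote the coefficient of $y^{a-1}$ in $K(\tau)[y]/(f_\infty)$, and put $\eta_j=\lambda(y^j/g_\infty)$ for $j\geq0$. The global residue formula for two plane curves with no common point at infinity \cite[Chapter 11]{Ku} says that, up to one overall sign,
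\begin{equation}\label{residue}
\sum_{z\in Z}\frac{u_z^iy_z^j}{J_z}=
\begin{cases}0&\text{if } i+j\leq n-2,\\ \eta_j&\text{if } i+j=n-1.\end{cases}
\end{equation}
(This is the residue theorem on the $u$-line, applied to the coefficient of $y^{a-1}$ in $u^iy^j/g$ modulo $f$.)

Now fix $H\in\Hcal$, and let $P_{\tau_0}=\Lambda\cap H$. Put $\varepsilon=\tau-\tau_0$ and $\Ocal=K[[\varepsilon]]$, and write $\ord$ for the $\varepsilon$-adic valuation. After adding a combination of $x_0$ and $x_1$ to $x_2$, we may assume that $H$ is $x_2=\tau_0x_3$. For $z\in H$ we then have $y_z=-\varepsilon w_z$, and $(u_z,w_z)$ are affine coordinates of $z$ in $H$. For $z\notin H$, Proposition \ref{rational} shows that $J_z$ is a unit. Set
\[
M=\max_{z\in Z}\ord J_z\geq0,\qquad d=\ord\Delta.
\]
Let $\varphi_1\geq\dots\geq\varphi_a$ be the valuations of the eigenvalues of $g_\infty$, so that $d=\sum\varphi_l$. Let $e$ be the number of positive $\varphi_l$.

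Finally, let $s_k$ be the least valuation of a $k\times k$ minor of the Hankel matrix $(\eta_{i+j})_{0\leq i,j<a}$. This matrix is the product of the invertible $\Ocal$-matrix $(\lambda(y^{i+j}))$ and the matrix of $1/g_\infty$. The eigenvalues of the $k$th exterior power of $1/g_\infty$ thus have valuation at least $s_k$, which gives
\begin{equation}\label{minors}
s_k\leq-(\varphi_1+\dots+\varphi_k),\qquad s_a=-d.
\end{equation}

\begin{lemma}\label{estimates}
Let $W=\{z\in Z:\ord J_z=M\}$.
\begin{enumerate}
\item If $M>0$, then $W\subseteq H$ and $|W|\geq n$. If in addition $|W|=n$, then $M=1$.
\item We have $\varphi_1\leq M\leq2a-2$.
\item We have $|Z\cap H|\geq eb$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Clearly $W\subseteq H$. For $j<M$, multiply \eqref{residue} by $\varepsilon^{M-j}$ and set $\varepsilon=0$. We obtain nonzero constants $c_z$ with
\begin{equation}\label{leading}
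\sum_{z\in W}c_zu_z^iw_z^j=0\qquad\text{for } j<M,\ i+j\leq n-2.
\end{equation}
Taking $j=0$ gives $|W|\geq n$. If $|W|=n$, then the vectors orthogonal to $1,u,\dots,u^{n-3}$ on $W$ are spanned by $(c_z)$ and $(c_zu_z)$. If also $M\geq2$, then $(c_zw_z)$ is such a vector. The $n>a$ points of $W$ would then be collinear, contrary to Lemma \ref{finite}.

(2) If $M\geq2a-1$, then \eqref{leading} holds for all monomials of degree at most $2a-2$. This also contradicts Lemma \ref{finite}. By \eqref{residue} and \eqref{minors}, we have $\varphi_1\leq-s_1\leq M$.

(3) The characteristic polynomial $\chi$ of $g$ acting on $K(\tau)[x_0,x_1,y]/(f)$ has coefficients that are binary forms in $x_0,x_1$. Because $x_0$ is general, evaluating at $(0,1)$ preserves their valuations. So the roots of $\chi$ also have valuations $\varphi_1,\dots,\varphi_a$. Let $E$ be the $(a-e)$th elementary symmetric function of these roots. It is a binary form of degree $(a-e)b$, with valuation exactly $\varphi=\sum_{l>e}\varphi_l$. It suffices to show that the reduction of $\varepsilon^{-\varphi}E$ vanishes at $(1,u_z)$ for each $z\notin H$.

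Over $A=K[[\varepsilon,u-u_z]]$, Hensel's lemma splits off the factor of $f$ at the point $\bar z$. This gives $\chi=\chi_1\chi_2$. By Proposition \ref{rational}, $g$ is regular near $\bar z$ and has an isolated zero there on the fiber $\varepsilon=0$. Hence $\chi_1$ has coefficients in $A$, its roots have valuation $0$, and their product $N$ lies in the maximal ideal of $A$. All $e$ roots of positive valuation belong to $\chi_2$, whose coefficients lie in $A[1/\varepsilon]$.

Expand $E$ in terms of the coefficients of $\chi_1$ and $\chi_2$. One term is $N$ times an element of $\varepsilon^\varphi A$. Every other term uses more than $a-e-\deg\chi_1$ roots of $\chi_2$, and so lies in $\varepsilon^{\varphi+1}A$. Thus $\varepsilon^{-\varphi}E$ lies in the maximal ideal of $A$, as required.
\end{proof}

\begin{lemma}\label{local}
We have $\sum_{z\in Z}\ord J_z\geq nd$. If equality holds, then $g$ has coefficients in $\Ocal$, and one of the following occurs:
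\begin{enumerate}
\item $d=0$ and every $J_z$ is a unit;
\item $d=1$, $|Z\cap H|=n$, and $\ord J_z=1$ for every $z\in Z\cap H$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use a property of Hankel matrices due to Gruson and Peskine \cite{GP}: every $k\times k$ minor of $(\eta_{i+j})_{i,j\geq0}$ is an integer combination of $k\times k$ minors from the first $k$ rows. To see this, treat the $\eta_j$ as indeterminates. Then $k!$ times a minor is the image of a product of two alternants in $t_1,\dots,t_k$ under $t^\gamma\mapsto\prod\eta_{\gamma_i}$. The first alternant is the Vandermonde determinant times a symmetric polynomial, and that polynomial can be moved to the second factor.

In our matrix, all columns are $\Ocal$-combinations of the first $a$ columns, because $f_\infty$ is monic. So for each $k$ there is a set $I_k\subseteq\{0,\dots,a-1\}$ of $k$ columns whose minor on the first $k$ rows has valuation $s_k$.

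Consider the following monomials in $u$ and $y$:
\begin{itemize}
\item for $1\leq k<a$, the $k$ monomials of degree $k-1$;
\item for each degree from $a-1$ to $b-1$, the $a$ monomials with $y$-exponent less than $a$;
\item for $1\leq k<a$, the $k$ monomials of degree $n-k$ with $y$-exponent in $I_k$.
\end{itemize}
There are $ab$ of them. Let $D$ be the determinant of their values at the points $\bar z$. Their Gram determinant for the pairing $\langle h,h'\rangle=\sum_z h(\bar z)h'(\bar z)/J_z$ is $D^2/\prod_zJ_z$.

By \eqref{residue}, the Gram matrix is block anti-triangular when the monomials are ordered by degree. Its determinant therefore has valuation $2\sum_{k<a}s_k-(b-a+1)d$. Comparing the two expressions gives
\begin{equation}\label{gram}
\sum_{z\in Z}\ord J_z-nd=2\ord D-2\sum_{k=1}^{a-1}(s_k+d).
\end{equation}
At most $n$ of our monomials have any given $y$-exponent, and $\varepsilon$ divides $y_z$ for $z\in H$. Expanding $D$ along the rows of $Z\cap H$ gives the first of the following bounds, and \eqref{minors} gives the second:
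\begin{equation}\label{bounds}
\ord D\geq\sum_{i\geq1}\max\big(0,\,|Z\cap H|-in\big),\qquad
s_k+d\leq\varphi_{k+1}+\dots+\varphi_a.
\end{equation}
If $e\geq2$, then Lemma \ref{estimates} and $b\geq3a$ give
\[
\ord D\geq\sum_{i=1}^{e-1}(eb-in)=\binom e2(b-a+1)>\binom e2(2a-2)\geq\sum_{l=1}^a(l-1)\varphi_l\geq\sum_{k=1}^{a-1}(s_k+d).
\]
So \eqref{gram} is positive. If $e\leq1$, then $s_k+d\leq0$ for every $k\geq 1$, so \eqref{gram} is nonnegative.

Equality therefore forces $\ord D=0$ and $s_k=-d$ for all $k$. The first condition gives $|Z\cap H|\leq n$ by \eqref{bounds}. Since $s_{a-1}=s_a$, Cramer's rule shows that $g_\infty$ has coefficients in $\Ocal$. The same is then true of $g$, because $x_0$ is general. Hence $d\geq0$ and every $\ord J_z\geq0$.

If $d=0$, we are in case (1). If $d>0$, then $M>0$. Lemma \ref{estimates}(1) now gives $W=Z\cap H$, $|W|=n$ and $M=1$, so $d=1$.
\end{proof}

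\begin{proof}[Proof of Theorem \ref{duality}]
By \eqref{sums}, the two sides of the inequality in Lemma \ref{local} both sum to $nab$ as $H$ runs over $\Hcal$. So equality holds for every $H$. Let $Z^*$ be the set of planes in case (2). Then \eqref{sums} gives $|Z^*|=ab$ and assertion (1).

We may view $\rho^*G$ as a rational section of $\pi_*\rho^*\Ocal_X(b)$, which is a vector bundle outside a finite subset of $\P^3$. By Lemma \ref{local}, this section has no poles on the general line $\Lambda$, so it has no polar divisor. Hence $G$ is regular on $X$ in codimension one, and so everywhere. It lifts to a complex because $H^1(\G,\Ocal(b-a))=0$.

The surface $Y=\{F=G=0\}$ has degree $2ab$ and contains every $\alpha_z$. If $H\in Z^*$, then $Y$ contains the $n>b$ lines $\alpha_z\cap\beta_H$ with $z\in Z\cap H$, and so contains $\beta_H$. These $2ab$ planes account for the whole degree. As $Y$ is Cohen--Macaulay, it is their reduced union. Restricting $F$ and $G$ to $\beta_{H_0}$ for a general plane $H_0$ proves (3).

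For (2), suppose the line $L$ lies in $m^*\geq1$ rich planes. In the affine chart $\mathrm{Hom}(L,V/L)$ of $\G$, the components of $Y$ through $L$ form the cone over a curve on a smooth quadric surface. This curve consists of $m$ lines of one ruling and $m^*$ lines of the other. The cone is Gorenstein, so the dualizing sheaf of the curve is a power of $\Ocal(1)$. By adjunction, that sheaf has degrees $m^*-2$ and $m-2$ on the two kinds of lines. Thus $m=m^*$.
\end{proof}

Applying the theorem to a component answers the question on linear general position in \cite[Problem 8.4]{Fa} in this range, in every characteristic.

\begin{cor}
An $(a,b)$-geproci set with $b\geq3a$ is not in linear general position.
\end{cor}
\begin{proof}
A coplanar component has three collinear points or at least four points. A non-coplanar component has a rich plane, which contains more than three points.
\end{proof}

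\section{The Geproci Property and the Frobenius Map}

\subsection{Vector Fields with Many Invariant Lines}

The derivative of $F$ along $\alpha_z$ will give a vector field on $\P^2$ tangent to the rich planes through $z$. Here we show that such a vector field must come from a Frobenius map. We write $\xi$ for the coordinate vector of $\P^2$.

\begin{defn}
A \textbf{vector field} of degree $k$ is a triple $\theta$ of forms of degree $k$ such that the entries of $\omega=\xi\times\theta$ are coprime. A line $h\cdot\xi=0$ is \textbf{invariant} if $h\cdot\theta$ vanishes on it.
\end{defn}

The next lemma starts from the classical inflection divisor of a vector field (see \cite{Pe}). The way we then exploit its vanishing is modeled on the method of St\"ohr and Voloch \cite{SV}.

\begin{lemma}\label{power}
Let $\theta$ be a vector field of degree $k\geq1$ with more than $3k$ invariant lines. Then $K$ has characteristic $p>0$, and $\theta$ can be replaced by a triple of $p$th powers without changing $\omega$.
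\end{lemma}
\begin{proof}
Write $\partial_v=\sum v_i\,\partial/\partial\xi_i$ and $\partial=\partial_\theta$. The form $\omega\cdot\partial\theta=\det(\xi,\theta,\partial\theta)$ has degree $3k$ and vanishes on every invariant line, so it is zero. Applying $\partial$ to $\omega\cdot\xi=\omega\cdot\theta=0$ now shows that $\partial\omega$ is proportional to $\omega$.

The $K(\xi)$-linear map $v\mapsto\omega\times\partial_v\omega$ therefore kills $\xi$ and $\theta$. Hence
\[
\omega\times\partial_v\omega=-(\omega\cdot v)\,\theta'
\]
for a triple $\theta'$ of degree $k$. This triple is polynomial because the entries of $\omega$ are coprime. Taking the cross product with $\xi$ and using $\xi\cdot\partial_v\omega=-\omega\cdot v$ gives $\xi\times\theta'=\omega$. So we may replace $\theta$ by $\theta'$. Now $\omega$ and its first partial derivatives span $\theta^\perp$.

For constant $v$, the vector $\partial\partial_v\omega=\partial_v\partial\omega-\partial_{\partial_v\theta}\,\omega$ lies in this span. Applying $\partial$ to $\theta\cdot\omega=\theta\cdot\partial_v\omega=0$ thus shows that $\partial\theta$ is orthogonal to $\theta^\perp$, so it is proportional to $\theta$. We also have $\omega\cdot\partial_v\theta=0$. Hence the map $v\mapsto\theta\times\partial_v\theta$ kills $\xi$ and $\theta$, and its values are proportional to $\omega$. This gives
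\[
\theta\times\partial_v\theta=c\,(\omega\cdot v)\,\omega
\]
for a polynomial $c$ of degree $(2k-1)-2(k+1)<0$. Thus $c=0$, and the ratios of the entries of $\theta$ have zero differential. These entries are coprime and of positive degree, so $p>0$ and they are $p$th powers.
\end{proof}

\begin{prop}\label{field}
Let $\theta$ be a vector field of degree $k\geq1$ with at least $(k+1)^{3/2}+2k+1$ invariant lines. Then $k=q$ is a power of the characteristic, and $\omega=\xi\times T\xi^{(q)}$ for an invertible matrix $T$.
\end{prop}
\begin{proof}
Let $\Lcal$ be a set of $\nu\geq(k+1)^{3/2}+2k+1$ invariant lines. A \emph{vertex} is a point $v$ lying on $m(v)\geq2$ of them. Vertices are zeros of $\omega$, so a line contains at most $k+1$ vertices. Also $m(v)\leq k+1$, since the nonzero form $\omega\cdot v$ vanishes on each invariant line through $v$.

By Lemma \ref{power}, we may write $\theta=\psi^{(r)}$, where $r>1$ is a power of $p$ and is as large as possible. Let $\kappa=k/r$ be the degree of $\psi$. The rational map $\psi$ sends each invariant line $h$ into the line $h^{(1/r)}$.

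The map $v\mapsto\psi\times\partial_v\psi$ is nonzero by the choice of $r$. It cannot kill $\theta$, since it would then be divisible by $\omega\cdot v$, whose degree $k+1$ exceeds $2\kappa-1$. So $\psi\times\partial\psi$ vanishes on at most $k+2\kappa-1$ lines. Call the other lines of $\Lcal$ \emph{good}. A good line is not contracted by $\psi$, and there are at least two good lines. Hence the image of $\psi$ is not contained in a line. It remains to prove that $\kappa=1$, so suppose that $\kappa\geq2$.

Take affine coordinates $x,y$ centered at a vertex $v$, and let $A^r,B^r$ be the corresponding entries of $\theta$. Both $A$ and $B$ vanish at $v$. Let $o=o(v)$ be the smaller of their orders there, and let $A_o,B_o$ be their homogeneous parts of degree $o$. On a good line $h$, the map $\psi$ is given by two binary forms of degree $\kappa$. Their Wronskian is nonzero, has degree $2\kappa-2$, and vanishes to order at least $o(v)-1$ at each vertex. Summing over the vertices of $h$, we get
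\begin{equation}\label{online}
\sum_{v\in h}\big(o(v)-1\big)\leq2\kappa-2,\qquad\qquad \sum_{v\in h}\big(m(v)-1\big)=\nu-1.
\end{equation}
We will bound $m(v)$ in two ways.

First, $xB^r-yA^r$ vanishes on every invariant line through $v$. Its order at $v$ is exactly $ro+1$, since $x/y$ is not a $p$th power. So $m(v)\leq ro(v)+1$, and \eqref{online} gives $\nu\leq1+r(k+2\kappa-1)<rk+2k$. This forces $r>\sqrt k$. Therefore $r>\kappa$ and $k\geq\kappa(\kappa+1)$.

For the second bound, let $v$ be any point, and let $A,B$ be independent linear combinations of the entries of $\psi$ that vanish at $v$. Define $o,A_o,B_o$ as before. If a nontrivial combination of $A$ and $B$ vanishes on a line through $v$, then so does $AB_o-BA_o$. There are thus at most $\kappa+o$ such lines, unless $A/B=A_o/B_o$. In the latter case call $v$ \emph{special}. Every line through a special point is mapped into a line. A non-special vertex satisfies $m(v)\leq\kappa+o(v)$.

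A general point has $o=1$, and we claim that it is not special. Otherwise $A/B=A_1/B_1$ is a coordinate on the pencil of lines through it. Two such coordinates generate the function field of $\P^2$, so $\psi$ would be a birational map taking lines to lines. That would give $\kappa=1$.

So a general point is on at most $\kappa+1$ lines that are mapped into lines. Joining it to the special vertices shows that there are at most $\kappa+1$ special vertices. If every good line contains one of them, then
\[
\nu\leq(\kappa+1)(k+1)+(k+2\kappa-1)=\kappa(k+3)+2k.
\]
If some good line contains none, then \eqref{online} gives the smaller bound $\nu\leq\kappa(k+1)+2\kappa-1$. But $k\geq\kappa(\kappa+1)$ implies
\[
(k+1)^{3/2}>\big(\kappa+\tfrac12\big)(k+1)\geq\kappa(k+3)-1.
\]
In both cases $\nu<(k+1)^{3/2}+2k+1$, which is a contradiction.
\end{proof}

\subsection{Recovering the Finite Field}

Let $X_q\subseteq\G$ be the hypersurface of lines $\ell$ that meet $\ell^{(q)}$. Its equation is $\langle\ell,\ell^{(q)}\rangle=0$, where $\langle\ ,\ \rangle$ is the polar form of $\G$. This is the complex of degree $q+1$ whose cones are the Frobenius cones. The vectors $P\wedge P^{(q)}$ span $\bigwedge^2V$, so $\alpha_z\subseteq X_q$ if and only if $z$ is rational. Dually, $\beta_H\subseteq X_q$ if and only if $H$ is rational.

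\begin{proof}[Proof of Theorem \ref{main}]
The hypotheses pass to the components of $Z$, so we may assume that $Z$ is irreducible and not coplanar. Let $F$, $G$ and $X$ be as in Section 2.

First we will find a Frobenius map at each point $z\in Z$. Choose Pl\"ucker coordinates $(\xi,\mu)\in K^3\times K^3$ in which $\G$ is $\xi\cdot\mu=0$ and $\alpha_z=\P(V/z)$ is $\mu=0$. Write
\[
F=\theta_0(\xi)\cdot\mu+(\text{terms of higher degree in }\mu).
\]
Since $X$ is generically smooth along $\alpha_z$, we have $\xi\times\theta_0\neq0$. Let $\gamma$ be the greatest common divisor of its entries. By exactness of the Koszul complex, $\xi\times\theta_0=\gamma\,(\xi\times\theta)$ for a vector field $\theta$ of degree $k=a-1-\deg\gamma$.

A plane $H$ through $z$ gives a line $h\cdot\xi=0$ in $\alpha_z$, and $\beta_H=\{h\cdot\xi=0,\ \mu\in Kh\}$. If $H$ is rich, then $F$ vanishes on $\beta_H$, so $h\cdot\theta_0$ vanishes on this line. Hence at least $n-\deg\gamma=b+k$ rich planes give invariant lines of $\theta$.

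If $k=0$, these $b>a$ planes have a line $L$ in common. Then $\alpha_x\subseteq X$ for all $x\in L$, contrary to Lemma \ref{finite}. So $k\geq1$. Since $a\geq k+1$ and $b\geq a^{3/2}+a$, Proposition \ref{field} applies. We obtain a power $q_z\leq a-1$ of the characteristic and a bijective $q_z$-semilinear map $\sigma_z$ of $V/z$. At least $b+q_z$ of the rich planes through $z$ are $\sigma_z$-stable. By Lang's theorem \cite{La}, a bijective $q$-semilinear map is $v\mapsto v^{(q)}$ in a suitable basis. Hence $b+q_z\leq q_z^2+q_z+1$, and $q_z^2\geq3a-1$.

Next we will find two compatible Frobenius maps. The numbers $q_z$ take at most $\log_2a<\sqrt{3a-1}$ values. So one value $q$ occurs on a subset $Z'$ with $|Z'|\geq ab/q$. For each $z\in Z'$, choose $b+q$ stable rich planes through $z$. There are $ab$ rich planes in all. By the Cauchy--Schwarz inequality, two distinct points $z,w\in Z'$ have at least
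\[
\frac{(b+q)^2}{ab}-\frac{b+q}{|Z'|}\geq\frac{b+q}{a}>\frac ba\geq3
\]
chosen planes in common.

The line $zw$ is then stable for both $\sigma_z$ and $\sigma_w$. The maps they induce on $V/\langle z,w\rangle$ fix three common points of $\P^1$, so they agree after rescaling $\sigma_w$. Now $V$ is the fiber product of $V/z$ and $V/w$ over $V/\langle z,w\rangle$. The two maps therefore glue to a bijective $q$-semilinear map of $V$. Choose coordinates in which it is $v\mapsto v^{(q)}$. A point $x\notin zw$ is then rational whenever $zx$ is $\sigma_z$-stable and $wx$ is $\sigma_w$-stable.

Now we will count rational points of $Z$. Let $H$ be one of the common planes. Suppose that a line through $z$ in $H$ is not $\sigma_z$-stable and contains $m$ points of $Z$. By Theorem \ref{duality}(2), it lies in $m-1$ other rich planes, and none of them can be stable. Different lines give different planes, and at most $n-(b+q)=a-1-q$ rich planes through $z$ are unstable. So $zx$ is unstable for at most $a-1-q$ points $x\in Z\cap H$. The same holds for $w$.

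The line $zw$ contains at most $a$ points of $Z$. Thus $H\setminus zw$ contains at least
\[
n-a-2(a-1-q)=b-2a+2q+1
\]
rational points of $Z$. Since $(b-a)^2\geq a^3$ and $q\leq a-1$, the total number of rational points of $Z$ is at least
\[
\frac ba\,(b-2a+2q+1)\geq a^2-a+3(2q+1)>a(q+1).
\]
These points lie on the Frobenius cone. By B\'ezout's theorem, the irreducible curve $C_P$ is a component of $X_q\cap\alpha_P$. Since $a\geq q+1$, we conclude that $a=q+1$ and $X=X_q$. In particular, all points of $Z$ and all rich planes are rational.

The $b(q+1)$ rich planes each contain $n=b+q$ points of $Z$. For any other rational plane $H$, we have $\beta_H\subseteq X$ and $G|_{\beta_H}\neq0$, so $|Z\cap H|\leq b$. The number of incidences between $Z$ and rational planes is
\begin{equation}\label{count}
b(q+1)(q^2+q+1)=b\,(q^3+q^2+q+1)+q\cdot b(q+1).
\end{equation}
So every other rational plane contains exactly $b$ points, and $Z$ is a Frobenius set.

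\medskip
For the converse, let $Z\subseteq\P^3_{\F_q}$ be a Frobenius set, and let $Z^*$ be the set of rational planes with $b+q$ points. By \eqref{count}, we have $|Z^*|=b(q+1)$. Suppose that a rational line contains $m$ points of $Z$ and lies in $m^*$ planes of $Z^*$. Counting the points off the line gives $(q+1)(b-m)+qm^*=b(q+1)-m$, so $m^*=m$.

By the Jacobian criterion, the singular points of $X_q$ are the rational lines. For a rational line $L'$, the divisor $\langle\ell,L'\rangle=0$ on $X_q$ has degree $2(q+1)$. It is therefore the sum of the planes $\alpha_z$ and $\beta_H$ over the rational $z\in L'$ and $H\supseteq L'$. Given a rational flag $z\in L\subseteq H$, choose a rational line $L'\neq L$ with $z\in L'\subseteq H$. This shows that $\alpha_z+\beta_H$ is principal near $L$. Since $m=m^*$, the divisor
\[
\sum_{z\in Z}\alpha_z+\sum_{H\in Z^*}\beta_H
\]
is Cartier on $X_q$.

The Picard group of a projective complete intersection of dimension at least three, singular or not, is generated by $\Ocal(1)$ \cite[Expos\'e XII, Corollaire 3.7]{SGA}. Our divisor has degree $2b(q+1)$, so it is cut out by a complex of degree $b$. Restricting to a general $\alpha_P$ shows that $Z$ is $\{q+1,b\}$-geproci.
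\end{proof}

\begin{proof}[Proof of Corollary \ref{extremal}]
Suppose that $b\geq(a-1)^2+1$. Since $a\geq5$, the hypotheses of Theorem \ref{main} hold. If all components of $Z$ were coplanar, then $Z$ would lie on a curve of degree $a$. So some component consists of $b(q+1)$ points of $\P^3_{\F_q}$, with $q+1\leq a$. Then $b\leq q^2+1\leq(a-1)^2+1$. Equality must hold throughout, so $a=q+1$ and $Z=\P^3_{\F_q}$. Conversely, this set has type $(q+1,q^2+1)$ by \cite{Ke}.
\end{proof}

\subsection{Examples}

\begin{ex}
The set $\P^3_{\F_q}$ is the whole base locus of the Frobenius cones, so it lies on no curve of degree $q+1$. The bound of Corollary \ref{extremal} is therefore attained for every prime power $q\geq4$. The complement of a partial spread of deficiency $b$ is a Frobenius set with parameters $(q,b)$, since a plane contains at most one line of the partial spread. For odd $q\geq7$, the maximal partial spreads used in \cite{Ke} realize every $b$ from $q-1$ to $(q^2+1)/2-6$. For large $q$, almost all of these values are in the range of Theorem \ref{main}.
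\end{ex}

\begin{ex}\label{sharp}
Here we show that the threshold in Theorem \ref{main} is asymptotically sharp. We use a scattered linear set in the sense of Blokhuis and Lavrauw \cite{BL}. Let $r\geq4$ be a power of the characteristic, and put
\[
q=r^3,\qquad a=r^2+r+1,\qquad b=r^3+1.
\]
Let $Z\subseteq\P^3_{\F_q}$ be the set of points represented by the six-dimensional $\F_r$-space
\[
U=\{(x,x^r,y,y^r):x,y\in\F_q\}.
\]
Nonzero vectors of $U$ give the same point only if they are $\F_r$-proportional, so $|Z|=ab$.

A nonzero map $x\mapsto cx+c'x^r$ has kernel of dimension at most one. Hence an $\F_q$-rational plane meets $U$ in a subspace of dimension $3$ or $4$, and meets $Z$ in $a$ or $a+q$ points. So $Z$ is a Frobenius set with parameters $(q,a)$, and it is $(a,b)$-geproci. The Frobenius cone now has the larger of the two degrees.

We claim that $Z$ does not satisfy the conclusion of Theorem \ref{main}. The bound for planes shows that a line meets $U$ in dimension at most $3$. It also shows that dimension $3$ occurs for at most one line through a given point of $Z$. Thus $Z$ has fewer than $b$ points on each line and fewer than $2b$ on each plane, so it has no coplanar component.

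Suppose that every component is a Frobenius set with parameters $(q',b)$ for some $q'$. The other points of such a component lie on at most $q'^2+q'+1$ lines through any one of its points. Therefore
\[
(q'+1)b-1\leq r(q'^2+q')+(a-1).
\]
This fails if $q'\leq r^2/2$, so $q'\geq r^2$. As the degrees $q'+1$ sum to $a$, there is only one component. Then $q'=r(r+1)$, which is not a prime power.

These examples have $b\geq3a$, and $b/a^{3/2}\to1$ as $r\to\infty$.
\end{ex}

The set in Example \ref{sharp} is a projection of $\P^5_{\F_r}$. This suggests a possible form for the classification below our threshold.

\begin{qstn}
Is there a constant $c$ such that every irreducible non-coplanar $(a,b)$-geproci set with $b\geq ca$ lies in a linear projection of some $\P^N_{\F_r}$, all of whose points lie on the same cones of degree $a$?
\end{qstn}

\end{document}
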